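\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\wh}{\widehat}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Optimal smoothness for symbols of singular integrals]
{Optimal smoothness for symbols of singular integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many derivatives in $L^r(\mathbb S^{n-1})$ are needed for a symbol, homogeneous of degree zero in the frequency variable and merely measurable in the space variable, to define a bounded operator on $L^p(\mathbb R^n)$. The condition is necessary and sufficient for all $n\ge2$ and $1<p,r<\infty$. We also find the corresponding condition for convolution operators.
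\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. With a bounded measurable function $\si$ on $\rn\times\Sn$ we associate the operator
$$
T_\si f(x)=\int_{\rn}\si\big(x,\xi/|\xi|\big)\wh f(\xi)e^{2\pi i x\cdot\xi}\,d\xi ,
$$
where $f$ is a Schwartz function and $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. These are the singular integral operators of Mikhlin, Calder\'on and Zygmund, and $\si$ is called the symbol. It has been asked since the early days of the theory how smooth the symbol must be on the sphere for $T_\si$ to be bounded on $L^p$. In terms of the Laplace--Beltrami operator $\Delta_{\mathbb S}$, the problem is to find all $p,r,s$ for which
\begin{equation}\label{E:main}
\|T_\si f\|_{L^p(\rn)}\le C\sup_{x\in\rn}\big\|(I-\Delta_{\mathbb S})^{\frac s2}\si(x,\cdot)\big\|_{L^r(\Sn)}\|f\|_{L^p(\rn)}
\end{equation}
holds with $C$ independent of $\si$ and $f$.

The case $p=r=2$ is classical: \eqref{E:main} holds when $s>\frac{n-1}2$, see \cite{Ag,MP}, and see \cite{CZ1} for the origin of the question. Calder\'on and Zygmund \cite{CZ2} studied kernels $\Omega(x,y/|y|)|y|^{-n}$ under size conditions on $\Omega$. For $\Omega(x,\cdot)\in L^2(\Sn)$ their theorem gives \eqref{E:main} with $r=2$, $s=\frac n2$ and $\frac{2n}{n+1}<p<\infty$. Interpolation between these two results leads to the sufficient condition $s>\frac n2-\frac1p$ when $r=2$ and $p>2$. Stefanov \cite{Stef} obtained an $L^2$ estimate under a critical Besov condition, together with related estimates for $p>2$.

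Maz'ya and Haikin \cite{MH} derived sufficient conditions for $L^p$ boundedness from estimates for the multipliers $e^{i\lambda\phi(\xi/|\xi|)}$. Their work gave rise to Problem~15 of Maz'ya's list \cite{M}, which was solved by Bulj and Kova\v c \cite{BK} and by Stolyarov \cite{Sto}: the largest possible growth of the norms of these multipliers is $|\lambda|^{n|1/p-1/2|}$. Hence \eqref{E:main} requires $s\ge n|\frac1p-\frac12|$, even for symbols independent of $x$. For such symbols, H\"ormander's theorem in the form of \cite{CT,GHHN} yields \eqref{E:main} when $s>\max\{\frac nr,n|\frac1p-\frac12|\}$. That theorem makes no use of homogeneity. Better conditions in the plane are due to Duoandikoetxea and Moyua \cite{DM} and to Carbery and Seeger \cite{CS}. As far as we know, the optimal smoothness in \eqref{E:main} has remained undetermined, even for $r=2$ and $p>2$.

We give a complete answer for $1<p,r<\infty$. Define
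$$
S(p,r)=\begin{cases}
\max\big\{\frac{n-1}2,\ \frac{n-1}r,\ \frac{n-2}r+1-\frac2p,\ \frac n2-\frac np\big\}&\text{if } p\ge2,\\[2mm]
\max\big\{\frac{n-1}p,\ \frac{n-1}r+\frac2p-1,\ \frac np-1+\frac1r\big\}&\text{if } p\le2.
\end{cases}
$$

\begin{theorem}\label{T:variable}
Let $n\ge2$, $1<p,r<\infty$ and $s>0$. The a priori estimate \eqref{E:main} holds for all symbols if and only if $s>S(p,r)$.
\end{theorem}

In particular, for $r=2$ the smoothness needed on $L^2$ is enough on the whole interval $2\le p\le4$, and beyond this interval the threshold is $\frac n2-\frac2p$. As $r$ increases to $\frac{2n}{n-1}$, the interval grows to $2\le p\le2n$, and it does not grow any further.

For convolution operators the threshold is
$$
S_0(p,r)=\max\Big\{\frac{n-1}r,\ \frac{n-2}r+2\Big|\frac1p-\frac12\Big|,\ n\Big|\frac1p-\frac12\Big|\Big\}.
$$

\begin{theorem}\label{T:constant}
Let $n\ge2$, $1<p,r<\infty$ and $s>0$. Estimate \eqref{E:main} holds for all symbols independent of $x$ if and only if $s>S_0(p,r)$.
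\end{theorem}

Thus $S=\max\{S_0,\frac{n-1}2\}$ for $p\ge2$. The middle term of $S_0$ comes from symbols concentrated near a great circle.

The two classes of operators behave differently in the limiting case $rs=n-1$. Recall that the Lorentz space $L^{r,1}$ is given by $\|h\|_{L^{r,1}}=\int_0^\infty|\{|h|>\lambda\}|^{1/r}d\lambda$. For multipliers on $\rn$, a Lorentz condition of the following kind is due to Grafakos and Slav\'ikov\'a \cite{GS}.

\begin{theorem}\label{T:lorentz}
Let $1<p<\infty$ and $0<s<n-1$, and replace $L^r(\Sn)$ in \eqref{E:main} by $L^{\frac{n-1}s,1}(\Sn)$.
\begin{itemize}
\item[(i)] For symbols independent of $x$, the resulting estimate holds if $|\frac1p-\frac12|<\frac s{2(n-1)}$ and fails if $|\frac1p-\frac12|>\frac s{2(n-1)}$.
\item[(ii)] For general symbols it fails for every $p$.
\end{itemize}
\end{theorem}

We do not decide the case of equality in (i).

Theorems \ref{T:variable} and \ref{T:constant} apply to kernels that are not functions on the sphere. We write $L^r_s=(I-\Delta_{\mathbb S})^{-s/2}L^r$.

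\begin{example}\label{Ex}
Let $0<\alpha<\frac12$, and let $x\mapsto\Omega_x$ be a bounded measurable map from $\rn$ into the distributions of mean zero in $L^2_{-\alpha}(\Sn)$. Then
$$
Tf(x)=\int_0^\infty\big\langle\Omega_x,f(x-\rho\,\cdot)\big\rangle\,\frac{d\rho}\rho
$$
is bounded on $L^p(\rn)$ for $\frac{2n}{n+1-2\alpha}<p<\frac2\alpha$. If $\Omega_x$ does not depend on $x$, it is bounded for $\frac2{2-\alpha}<p<\frac2\alpha$. Outside these ranges there is no bound in terms of $\sup_x\|\Omega_x\|_{L^2_{-\alpha}}$.
\end{example}

Indeed, if $\Omega_x=\sum_{k\ge1}Y_k$ is the expansion in spherical harmonics, then $T=T_\si$ with
$$
\si(x,\cdot)=\sum_{k\ge1}i^{-k}\pi^{n/2}\frac{\Gamma(k/2)}{\Gamma((k+n)/2)}\,Y_k,
$$
see \cite[Chapter IV, Theorem 4.5]{SW}. The coefficients have size $k^{-n/2}$. Therefore $\Omega_x\mapsto\si(x,\cdot)$ is an isomorphism between the subspaces of mean zero of $L^2_{-\alpha}$ and $L^2_{n/2-\alpha}$. It remains to compare $\frac n2-\alpha$ with
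$$
S(p,2)=\max\Big\{\frac{n-1}2,\ \frac n2-\frac2p,\ \frac np-\frac12\Big\},\qquad
S_0(p,2)=\max\Big\{\frac{n-1}2,\ \frac{n-2}2+\Big|\frac2p-1\Big|\Big\}.
$$

\section{The main estimates}

Theorem \ref{T:variable} will be deduced from $L^p(\ell^q)$ bounds for the projections onto equal conical sectors. This section contains the three bounds that require geometry, for functions with frequencies of unit size. All the others will follow by interpolation.

From now on $d=n-1$ and $x=(x',x_n)\in\R^d\times\R$. Fix a real function $\psi\in C_c^\kappa(\R^d)$, where $\kappa\ge n+1$, and a constant $C_0\ge1$. For $N=2^j$, $j\ge0$, and $\nu$ in the set $\Lambda=\{\nu\in\Z^d:|\nu|_\infty\le C_0N\}$, let $P_\nu$ be the Fourier multiplier operator with symbol
$$
m_\nu(\xi)=\psi(N\xi'/\xi_n-\nu)\,\mathbf 1_{\{\xi_n>0\}} .
$$
The supports of these symbols have bounded overlap. We write $Pf=(P_\nu f)_{\nu\in\Lambda}$ and add an index $j$ when $N$ varies. Constants never depend on $N$.

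Choose a nonnegative $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\Z}\beta(2^{-k}\tau)=1$ for $\tau>0$. Define $\wh{K_\nu}(\xi)=\beta(\xi_n)m_\nu(\xi)$ and $K=(K_\nu)_{\nu\in\Lambda}$. If $\wh{K_*}(\xi)=\beta(\xi_n)\psi(\xi'/\xi_n)$, a linear change of variables gives
\begin{equation}\label{E:kernel}
K_\nu(x)=N^{-d}K_*\big(x'/N,\ x_n+x'\cdot\nu/N\big).
\end{equation}
Consequently,
\begin{equation}\label{E:decay}
\|K_\nu\|_{L^1}\le C,\qquad |K_\nu(x)|+|\nabla K_\nu(x)|\le CN^{-d}(1+|x|/N)^{-\kappa}.
\end{equation}

We shall use the theorem of Oberlin and Stein \cite{OS} that the Radon transform maps $L^{(n+1)/n}(\rn)$ into $L^{n+1}(\Sn\times\R)$. Parametrize hyperplanes as graphs $t=x_n+x'\cdot v$. With $w=(1+|x'|^2)^{1/2}$, the area element on the graph is $w\,dv$, and the measure on the set of hyperplanes is $w^{-n-1}dx$. So the theorem states that
\begin{equation}\label{E:OS}
\|\mathcal Rg\|_{L^{n+1}(\rn)}\le C\|g\|_{L^{\frac{n+1}n}(\rn)},\qquad \mathcal Rg(x)=\int_{\R^d}g(v,x_n+x'\cdot v)\,dv .
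\end{equation}

\begin{lemma}\label{L:radon}
Let $q_0=\frac{2n}{n+1}$. For $h\in L^2(\rn)$ we have
$$
\|K*h\|_{L^\infty(\ell^2)}\le CN^{-d/2}\|h\|_{L^2},\qquad
\|K*h\|_{L^{2n}(\ell^{q_0})}\le CN^{-d/q_0'}\|h\|_{L^2}.
$$
\end{lemma}

\begin{proof}
The support of $\wh{K_\nu}$ has measure at most $CN^{-d}$. Hence $|K_\nu*h(x)|^2\le CN^{-d}\int|\wh{K_\nu}\wh h|^2$, and summation in $\nu$ gives the first bound.

For the second bound we may assume that $h$ is a Schwartz function. Set
$$
H(v,t)=\int_0^\infty\beta(\tau)\wh h(\tau v,\tau)e^{2\pi i\tau t}\tau^d\,d\tau .
$$
Plancherel's theorem in $t$ shows that $\|H\|_{L^2}\le C\|h\|_{L^2}$. The substitution $\xi=(\tau v,\tau)$ gives
$$
K_\nu*h(x)=\int_{\R^d}\psi(Nv-\nu)H(v,x_n+x'\cdot v)\,dv .
$$
Since $\int|\psi(Nv-\nu)|\,dv=CN^{-d}$ and $\sum_\nu|\psi(Nv-\nu)|\le C$, H\"older's inequality yields
$$
\sum_\nu|K_\nu*h(x)|^{q_0}\le CN^{-d(q_0-1)}\,\mathcal R(|H|^{q_0})(x).
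$$
Now take the $L^{n+1}$ norm and apply \eqref{E:OS}, noting that $q_0(n+1)=2n$ and $q_0\frac{n+1}n=2$.
\end{proof}

The next estimate goes back to C\'ordoba \cite{Co} in the plane. Higher dimensional versions were obtained by Di Plinio and Parissis \cite{DP} and by Gan and Wu \cite{GW}. We include a proof of the form that we need.

\begin{lemma}\label{L:four}
We have $\|K*f\|_{L^4(\ell^2)}\le C(1+\log N)^{1/4}\|f\|_{L^4}$.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function and $F_\nu=K_\nu*f$. For $l\ge0$ put $L=2^l$, and let $\mathcal I_l$ be the family of cubes $L(z+[0,2)^d)$, $z\in\Z^d$. To a pair $\nu,\nu'\in\Lambda$ we assign the least $l\ge0$ with $|\nu-\nu'|_\infty\le2^l$, and a cube $I\in\mathcal I_l$ containing both points. At most $C(1+\log N)$ values of $l$ occur.

Let $\mu$ be the center of $I$. In the frequency variables
$$
\zeta=B_I\xi=(N\xi'-\xi_n\mu,\ L\xi_n)
$$
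the function $\wh{K_\nu}$, $\nu\in I$, becomes
$$
a_\nu(\zeta)=\beta(\zeta_n/L)\,\psi\big(L\zeta'/\zeta_n-(\nu-\mu)\big).
$$
It follows that the Fourier transform of $|F_\nu|^2$ is supported where
$$
|\zeta_n|\le4L,\qquad|\zeta'-\zeta_n(\nu-\mu)/L|\le C.
$$
Either $L=1$ or $|\nu-\nu'|_\infty>L/2$. In both cases the sets corresponding to $\nu$ and $\nu'$ meet only inside a fixed ball $|\zeta|\le C_1$. Take a Schwartz function $\Phi$ whose Fourier transform equals $1$ on this ball, and define $\wh{\Phi_I}=\wh\Phi\circ B_I$. By Plancherel's theorem,
$$
\int|F_\nu|^2|F_{\nu'}|^2\le\int\big(|F_\nu|^2*|\Phi_I|\big)\big(|F_{\nu'}|^2*|\Phi_I|\big).
$$
Summing over all pairs, we get
$$
\|K*f\|_{L^4(\ell^2)}^4\le\sum_l\sum_{I\in\mathcal I_l}\|A_If\|_{L^4}^4,\qquad
A_If=\Big(\sum_{\nu\in I\cap\Lambda}|F_\nu|^2*|\Phi_I|\Big)^{\frac12}.
$$
It suffices to bound the inner sum by $C\|f\|_{L^4}^4$. The map $f\mapsto(A_If)_{I\in\mathcal I_l}$ is sublinear, so by the Marcinkiewicz theorem it is enough to prove that
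$$
\sum_{I\in\mathcal I_l}\|A_If\|_{L^2}^2\le C\|f\|_{L^2}^2,\qquad \|A_If\|_{L^\infty}\le C\|f\|_{L^\infty}.
$$

The first bound holds because $\|\Phi_I\|_{L^1}=\|\Phi\|_{L^1}$ and each $\nu$ lies in $2^d$ cubes. For the second, note that $\zeta_n\approx L$ and $|\zeta'|\le CL$ on the support of $a_\nu$. Thus the vector $a=(a_\nu)_{\nu\in I\cap\Lambda}$ satisfies $\|\partial^\alpha a(\zeta)\|_{\ell^2}\le C$ for $|\alpha|\le n$. By the Leibniz rule and duality, multiplication by $a$ maps the Sobolev space $H^{-n}$ into $H^{-n}(\ell^2)$. This means that
$$
\int\|a(D)g(y)\|_{\ell^2}^2\,\frac{dy}{(1+|y|^2)^n}\le C\int|g(y)|^2\,\frac{dy}{(1+|y|^2)^n}\le C\|g\|_{L^\infty}^2 .
$$
Since $|\Phi(y)|\le C(1+|y|^2)^{-n}$, translating and undoing the change of variables gives the second bound.
\end{proof}

\begin{theorem}\label{T:endpoints}
Let $\ve>0$, and let $\kappa$ be large enough in terms of $n$ and $\ve$. Then
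\begin{equation}\label{E:single}
\|K*f\|_{L^p(\ell^q)}\le CN^{\gamma+\ve}\|f\|_{L^p}
\end{equation}
holds when $(p,q,\gamma)$ is one of the triples
$$
(4,2,0),\qquad\big(\infty,2,\tfrac12\big),\qquad\big(2n,\tfrac{2n}{n+1},\tfrac d{2n}\big).
$$
\end{theorem}

\begin{proof}
The first case is contained in Lemma \ref{L:four}. In the other two we localize, as in the argument of Fefferman and Stein for Bochner--Riesz means \cite{F}. Put $\eta=\ve/n$ and tile $\rn$ by cubes $Q$ of side $N^{1+\eta}$. By \eqref{E:decay}, on $Q$ we have
$$
\|K*f\|_{\ell^q}\le\|K*(f\mathbf 1_{3Q})\|_{\ell^q}+E*|f|,\qquad
E(x)=C(1+|x|/N)^{-\kappa}\mathbf 1_{\{|x|\ge N^{1+\eta}\}}.
$$
Here $\|E\|_{L^1}\le CN^{n-\eta(\kappa-n)}\le C$ if $\kappa\ge n+n/\eta$. To the first term we apply Lemma \ref{L:radon} and the inequality
$$
\|f\|_{L^2(3Q)}\le CN^{n(\frac12-\frac1p)+\ve}\|f\|_{L^p(3Q)}.
$$
Taking the $\ell^p$ norm over $Q$, we obtain \eqref{E:single} with $\gamma=-\frac d2+\frac n2=\frac12$ for $p=\infty$, and with $\gamma=-\frac d{q_0'}+\frac d2=\frac d{2n}$ for $p=2n$.
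\end{proof}

\section{Interpolation}

We now pass to all exponents and all frequencies.

\begin{theorem}\label{T:sectors}
Let $1<p,r<\infty$, $q=r'$ and $\ve>0$. If $\kappa$ is large enough in terms of $n$ and $\ve$, then for all Schwartz functions $f$ and all sequences $c=(c_\nu)_{\nu\in\Lambda}$,
\begin{align}
\|Pf\|_{L^p(\ell^q)}&\le CN^{S(p,r)-\frac dr+\ve}\|f\|_{L^p},\label{E:vector}\\
\Big\|\sum_\nu c_\nu P_\nu f\Big\|_{L^p}&\le CN^{S_0(p,r)-\frac dr+\ve}\|c\|_{\ell^r}\|f\|_{L^p}.\label{E:scalar}
\end{align}
\end{theorem}

We first explain how this theorem yields the positive results.

\begin{proof}[Proof of sufficiency in Theorems \ref{T:variable} and \ref{T:constant}]
After a smooth partition of unity on the sphere and a rotation, we may assume that
$$
\si(x,\xi/|\xi|)=b(x,\xi'/\xi_n)\mathbf 1_{\{\xi_n>0\}},
$$
where $b(x,\cdot)$ is supported in the unit ball of $\R^d$. The norm of $b(x,\cdot)$ in $L^r_s(\R^d)$ is comparable to that of $\si(x,\cdot)$ in $L^r_s(\Sn)$, and we normalize the latter to be at most $1$.

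Expand $b(x,\cdot)$ in an orthonormal basis of compactly supported wavelets of class $C^\kappa$, with $\kappa>s$ large. Then $b$ is a sum of finitely many series of the form $\sum_{j\ge0}\sum_{|\nu|_\infty\le C_02^j}c_{j,\nu}(x)\psi(2^jv-\nu)$, with $\psi\in C_c^\kappa$. The wavelet description of the Besov space $B^s_{r,\infty}\supset L^r_s$, see \cite{Me}, gives
\begin{equation}\label{E:coeff}
\|c_j(x)\|_{\ell^r}\le C2^{-j(s-\frac dr)}\|\si(x,\cdot)\|_{L^r_s}.
\end{equation}
For each $x$ the expansion converges in $L^2(\R^d)$, with supports in a fixed ball. Hence $T_\si f(x)$ is a finite sum of series
\begin{equation}\label{E:series}
\sum_{j\ge0}\sum_\nu c_{j,\nu}(x)P_{j,\nu}f(x).
\end{equation}
By H\"older's inequality in $\nu$, \eqref{E:coeff} and \eqref{E:vector}, the $L^p$ norm of \eqref{E:series} is at most $C\sum_j2^{j(S(p,r)+\ve-s)}\|f\|_{L^p}$. This is finite if $\ve<s-S(p,r)$. When $\si$ does not depend on $x$, we use \eqref{E:scalar} instead.
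\end{proof}

The proof of Theorem \ref{T:sectors} needs one auxiliary result, which sums dyadic frequencies at a logarithmic cost. It is a variant of the localization theorems of Carbery \cite{Ca} and Seeger \cite{Se}.

\begin{lemma}\label{L:scales}
Let $Y$ be a finite dimensional normed space. Let $G:\rn\to Y$ have Fourier support in a fixed annulus and satisfy
$$
\|G(x)\|+\|\nabla G(x)\|\le C(1+|x|/N)^{-n-1}.
$$
Set $G_k(x)=2^{kn}G(2^kx)$. Suppose that every finite sum $Uf=\sum_kG_k*f$ has norm at most $A$ from $L^2$ to $L^2(Y)$. Then every such sum satisfies
$$
\|Uf\|_{L^p(Y)}\le C\big(1+A+B\log(2N)\big)\|f\|_{L^p},
$$
where $B=\|G\|_{L^1(Y)}$ if $1<p<2$, and $B$ is the norm of $f\mapsto G*f$ from $L^p$ to $L^p(Y)$ if $2<p<\infty$. The constant does not depend on $Y$.
\end{lemma}

\begin{proof}
Let $p<2$. The hypotheses give
$$
\int_{|x|>2|y|}\|G_k(x-y)-G_k(x)\|\,dx\le C\min\Big\{N^n2^k|y|,\ B,\ \frac{N^{n+1}}{2^k|y|}\Big\}.
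$$
The sum over $k$ is at most $C(1+B\log(2N))$. The claim follows from the Calder\'on--Zygmund theorem for Banach space valued kernels satisfying H\"ormander's condition \cite[Section 5.6]{G}.

Let $p>2$, and denote by $\M$ the Hardy--Littlewood maximal operator. Fix a cube $Q$ of side $\ell$ and a point $x\in Q$. We estimate the mean oscillation of $Uf$ on $Q$ by splitting the sum in three.

If $2^k\ell<N^{-n-1}$, the oscillation of $G_k*f$ on $Q$ is at most $C2^k\ell N^n\M f(x)$. These terms contribute $C\M f(x)$.

For the terms with $2^k\ell>N^{n+1}$, write $f=f\mathbf 1_{3Q}+f\mathbf 1_{\rn\setminus3Q}$. The $L^2$ bound shows that the first part contributes $CA(\M|f|^2)^{1/2}(x)$. The second part contributes at most $C\sum_kN^{n+1}(2^k\ell)^{-1}\M f(x)\le C\M f(x)$.

There remain at most $C\log(2N)$ terms. Each contributes $C\M g(x)$, where $g=\sup_k\|G_k*f\|$.

Altogether, the sharp maximal function of $\|Uf\|$ is bounded by
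$$
C(1+A)(\M|f|^2)^{1/2}+C\log(2N)\,\M g .
$$
Let $\Delta_k$ be smooth Littlewood--Paley operators with $G_k*f=G_k*\Delta_kf$. Since $p\ge2$, we have
$$
\|g\|_{L^p}^p\le B^p\sum_k\|\Delta_kf\|_{L^p}^p\le CB^p\|f\|_{L^p}^p .
$$
The Fefferman--Stein inequality for the sharp maximal function completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sectors}]
We apply Lemma \ref{L:scales} either with $G=K$ and $Y=\ell^q$, or with $G=\sum c_\nu K_\nu$, $\|c\|_{\ell^r}=1$ and $Y=\mathbb C$. The decay hypothesis follows from \eqref{E:decay}. By Plancherel's theorem and H\"older's inequality, we may take $A=CN^{d\max\{0,1/q-1/2\}}$ in the first case and $A=C$ in the second. The finite sums converge pointwise to $Pf$ and to $\sum c_\nu P_\nu f$, respectively. So these operators inherit the bounds by Fatou's lemma. Logarithms will be absorbed into $N^\ve$.

\smallskip
\emph{Estimate \eqref{E:vector} for $p\ge2$.} In this range $S(p,r)-\frac dr$ equals
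$$
\gamma(p,q)=\max\Big\{0,\ \ \frac1q-\frac2p,\ \ \frac dq+1-\frac n2-\frac np,\ \ d\Big(\frac1q-\frac12\Big)\Big\}.
$$
Inequality \eqref{E:single} holds at the following points $(\frac1p,\frac1q)$, with the indicated exponents.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{lc|lc|lc}
\text{point}&\gamma&\text{point}&\gamma&\text{point}&\gamma\\ \hline
V_1=(0,0)&0&V_4=(\frac14,\frac12)&0&V_7=(0,1)&\frac n2\\
V_2=(\frac12,0)&0&V_5=(0,\frac12)&\frac12&V_8=(\frac1{2n},1)&\frac d2\\
V_3=(\frac12,\frac12)&0&V_6=(\frac1{2n},\frac{n+1}{2n})&\frac d{2n}&V_9=(\frac12,1)&\frac d2
\end{array}
$$
The first column comes from \eqref{E:decay} and Plancherel's theorem, and the second is Theorem \ref{T:endpoints}. The third follows from $V_5$, $V_6$ and $V_3$ by H\"older's inequality in $\nu$.

The four polygons
$$
V_1V_2V_3V_4,\qquad V_1V_4V_6V_5,\qquad V_5V_6V_8V_7,\qquad V_4V_3V_9V_8V_6
$$
cover $[0,\frac12]\times[0,1]$. At their vertices, the exponents in the table agree with the first, second, third and fourth expression in $\gamma(p,q)$, respectively. The Riesz--Thorin theorem for mixed norms therefore gives \eqref{E:single} with $\gamma=\gamma(p,q)$ on the whole rectangle. As $A\le CN^{\gamma(p,q)}$, Lemma \ref{L:scales} yields \eqref{E:vector} for $p>2$. For $p=2$ the bound $A$ already suffices.

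\smallskip
\emph{Estimate \eqref{E:vector} for $p<2$.} Now $S(p,r)-\frac dr$ equals
$$
\gamma(p,q)=\max\Big\{\frac2p-1,\ \ \frac np+\frac{n-2}q-d,\ \ d\Big(\frac1p+\frac1q-1\Big)\Big\}.
$$
Give the points $W_1=(1,0)$ and $W_2=(1,1)$ the exponents $1$ and $d$. The triangles $V_2V_3W_1$, $V_3W_1W_2$ and $V_3W_2V_9$ cover $[\frac12,1]\times[0,1]$. The three expressions above are the affine functions determined by the exponents at their vertices.

By \eqref{E:decay}, $\|K\|_{L^1(\ell^\infty)}\le CN$ and $\|K\|_{L^1(\ell^1)}\le CN^d$. Hence, for any $p_0\in(1,p)$, Lemma \ref{L:scales} bounds $P$ at $(\frac1{p_0},0)$ and $(\frac1{p_0},1)$ by $CN\log(2N)$ and $CN^d\log(2N)$. The operator $P$ also satisfies the bounds at $V_2,V_3,V_9$. Interpolation bounds $P$ from $L^p$ to $L^p(\ell^q)$ by $CN^{\gamma(\tilde p,q)}\log(2N)$, where
$$
\frac1{\tilde p}-\frac12=\Big(\frac1p-\frac12\Big)\Big(\frac2{p_0}-1\Big)^{-1}.
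$$
Taking $p_0$ close to $1$ proves \eqref{E:vector}.

\smallskip
\emph{Estimate \eqref{E:scalar}.} By duality we may assume that $p>2$, the case $p=2$ being immediate. Consider the bilinear map $(c,f)\mapsto\sum c_\nu K_\nu*f$ from $\ell^r\times L^p$ to $L^p$. For $p=2$ its norm is bounded for all $r$. For $p=\infty$ and $r=1,2,\infty$, the bounds at $V_1,V_5,V_7$ give the exponents $0,\frac12,\frac n2$, up to $\ve$. Bilinear interpolation with the point $(p,r)=(2,\infty)$ gives the exponent
$$
\max\Big\{0,\ 1-\frac2p-\frac1r,\ \frac n2-\frac np-\frac dr\Big\}=S_0(p,r)-\frac dr,
$$
again up to $\ve$. We conclude by Lemma \ref{L:scales}.
\end{proof}

\section{Necessity}

In this section we show that \eqref{E:main} fails at and below the thresholds. Take
$$
\psi(v)=\psi_0(v_1)\cdots\psi_0(v_d),
$$
where $\psi_0\in C_c^\infty((-\frac12,\frac12))$ is nonnegative and equals $1$ near $0$, and let $C_0=1$. We use the symbols
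$$
\si(\xi/|\xi|)=\sum_{j=1}^J\sum_\nu c_{j,\nu}m_{j,\nu}(\xi).
$$
Put $t=\min\{r,2\}>1$. The atomic decomposition of $B^s_{r,t}$, which needs no moment conditions since $s>0$, and the embedding $B^s_{r,t}\subset L^r_s$ (see \cite{T}) give
\begin{equation}\label{E:atoms}
\|\si\|_{L^r_s}\le C\Big(\sum_{j=1}^J\big(2^{j(s-\frac dr)}\|c_j\|_{\ell^r}\big)^t\Big)^{\frac1t}.
\end{equation}
All constants in this section are independent of $J$.

Let $\wh\varphi(\xi)=\beta(\xi_n)\chi(\xi')$, where $\chi\in C_c^\infty$ equals $1$ on $[-4,4]^d$. Then $P_{j,\nu}\varphi=K_{j,\nu}$. Since $K_*(0)>0$, \eqref{E:kernel} provides $\delta,c>0$ such that, with $N=2^j$,
\begin{equation}\label{E:plate}
|K_{j,\nu}(x)|\ge cN^{-d}\quad\text{if}\quad|x'|_\infty\le\delta N\ \text{ and }\ |x_n+x'\cdot\nu/N|\le\delta .
\end{equation}
The sets
$$
E_j=\{x:\ \delta N/2<x_1\le\delta N,\ \ |x_2|+\dots+|x_n|\le\delta N/4\}
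$$
are pairwise disjoint, and $|E_j|\approx N^n$. If $x\in E_j$, then for every choice of $\nu_2,\dots,\nu_d\in[-N,N]$ there is an integer $\nu_1\in[-N,N]$ for which the conditions in \eqref{E:plate} hold. Thus
\begin{equation}\label{E:count}
\|(K_{j,\nu}(x))_\nu\|_{\ell^q}\ge cN^{-d+\frac{d-1}q},\qquad x\in E_j .
\end{equation}

We also need the following form of de Leeuw's restriction theorem \cite{dL}.

\begin{lemma}\label{L:restriction}
Let $1<p<\infty$, let $Y$ be a finite dimensional normed space, and let $a:\rn\to Y$ be bounded and smooth on $\{\xi_n\ne0\}$. The norm of the multiplier $a$ from $L^p$ to $L^p(Y)$ does not increase when $a$ is restricted to the plane $\xi_2=\dots=\xi_{n-1}=0$.
\end{lemma}

\begin{proof}
Write $x''=(x_2,\dots,x_{n-1})$, and call the restriction $a_0$. Apply $a(D)$ to $g(x_1,x_n)h(x''/R)$, where $\wh g$ and $\wh h$ are smooth and compactly supported and the support of $\wh g$ avoids $\{\xi_n=0\}$. After the substitution $x''=Ry$, the result converges in the Schwartz topology to $a_0(D)g(x_1,x_n)h(y)$ as $R\to\infty$. Such functions $g$ are dense in $L^p(\R^2)$.
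\end{proof}

The restriction of $m_{j,\nu}$ is the two-dimensional symbol $m_{j,\nu_1}$ if $\nu=(\nu_1,0,\dots,0)$, and it is zero otherwise.

\begin{proof}[Proof of necessity in Theorem \ref{T:constant}]
Assume that \eqref{E:main} holds for symbols independent of $x$. By duality we may take $p\le2$. Put $u=\frac1p-\frac12$.

Suppose that $s\le\frac dr$. Take $c_{j,0}=1$ and all other coefficients zero. Then $\|\si\|_{L^\infty}\ge J$, whereas \eqref{E:atoms} gives $\|\si\|_{L^r_s}\le CJ^{1/t}$. This is impossible, because the norm of a multiplier dominates its supremum. So $s>\frac dr$.

Suppose next that $\frac dr<s\le S_0(p,r)$. Then $S_0(p,r)>\frac dr$. As $n\le2d$, this forces $\frac1r<2u<\frac1p$. In particular $p<2$ and $p<t$.

If $s\le nu$, take $c_{j,\nu}=\pm2^{-jnu}$ with independent random signs. Then $\|\si\|_{L^r_s}\le CJ^{1/t}$. Khintchine's inequality and \eqref{E:count} give
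\begin{equation}\label{E:random}
\mathbb E\|T_\si\varphi\|_{L^p}^p\ge c\sum_{j=1}^J\big(2^{-jnu}\,2^{-jn/2}\big)^p|E_j|\ge cJ .
\end{equation}
Thus $J^{1/p}\le CJ^{1/t}$ for all $J$, a contradiction.

If $s\le\frac{n-2}r+2u$, take $c_{j,\nu}=\pm2^{-2ju}$ for $\nu=(\nu_1,0,\dots,0)$ and $c_{j,\nu}=0$ otherwise. Again $\|\si\|_{L^r_s}\le CJ^{1/t}$. By Lemma \ref{L:restriction} and the two-dimensional case of \eqref{E:random}, some choice of signs gives an operator of norm at least $cJ^{1/p}$. This is the same contradiction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:variable}]
Assume \eqref{E:main}, and let $q=r'$. We already know that $s>S_0(p,r)$. For a given $f$, choose the coefficients $c_{j,\nu}$ as measurable functions of $x$ so that they realize the norm dual to the right-hand side of \eqref{E:atoms}. This yields
\begin{equation}\label{E:dual}
\Big\|\Big(\sum_{j=1}^J\big(2^{-j(s-\frac dr)}\|(P_{j,\nu}f)_\nu\|_{\ell^q}\big)^{t'}\Big)^{\frac1{t'}}\Big\|_{L^p}\le C\|f\|_{L^p}.
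\end{equation}
We test this inequality in four ways.

First take $f=\varphi$. By \eqref{E:count},
$$
\sum_{j\ge1}2^{jp(-s+\frac dr-d+\frac{d-1}q+\frac np)}<\infty ,
$$
that is, $s>\frac np-1+\frac1r$.

Second, Lemma \ref{L:restriction} shows that \eqref{E:dual} holds for the two-dimensional projections, with the same weights $2^{-j(s-d/r)}$. The preceding test, carried out in the plane, gives $s-\frac dr>\frac2p-1$.

For the last two tests let $Z\subset\delta\Z^n$ be finite, and take $f=\sum_{z\in Z}\pm\varphi(\cdot-z)$ with random signs. We have $\|f\|_{L^\infty}\le C$ and $\|f\|_{L^1}\le C\#Z$. Now take expectations in \eqref{E:dual} and use the inequalities of Minkowski and Khintchine. It follows that \eqref{E:dual} remains true with $C(\#Z)^{1/p}$ on the right and with $P_{j,\nu}f(x)$ replaced by
$$
F_{j,\nu}(x)=\Big(\sum_{z\in Z}|K_{j,\nu}(x-z)|^2\Big)^{\frac12}.
$$
Let $R$ be much larger than $2^J$.

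Take $Z=\delta\Z^n\cap[-R,R]^n$. If $|x|_\infty\le R/2$, then for each $j$ and $\nu$ at least $2^{jd}$ of the points $x-z$ satisfy the conditions in \eqref{E:plate}. Hence $F_{j,\nu}(x)\ge c2^{-jd/2}$ for all $\nu$. We obtain $\sum_{j\ge1}2^{jt'(\frac d2-s)}<\infty$, so $s>\frac d2$.

Finally take $Z=\{0\}\times(\delta\Z\cap[-R,R])$. By \eqref{E:plate}, $F_{j,\nu}\ge c2^{-jd}$ for all $\nu$ on the set
$$
\{x:\ \delta2^{j-1}<|x'|_\infty\le\delta2^j,\ \ |x_n|\le R/2\}.
$$
These sets are disjoint and have measure comparable to $2^{jd}R$. We obtain $\sum_{j\ge1}2^{jp(\frac dp-s)}<\infty$, so $s>\frac dp$.

Together these conditions give $s>S(p,r)$.
\end{proof}

\section{The limiting case}

It remains to prove Theorem \ref{T:lorentz}. Its second part uses two known results in the plane, both valid for $1<p<\infty$.

The first is due to Carbery and Seeger \cite{CS}. If $h$ is bounded by $1$ and has variation at most $1$ on every dyadic interval $\pm[2^k,2^{k+1}]$, then $h(\xi_1/\xi_2)\mathbf 1_{\{\xi_2>0\}}$ is an $L^p(\R^2)$ multiplier of norm at most $C_p$.

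The second is due to Karagulyan \cite{K} for $p=2$ and to \L aba, Marinelli and Pramanik \cite{LMP} in general. The supremum of the moduli of the Hilbert transforms in infinitely many directions is never bounded on $L^p(\R^2)$.

\begin{proof}[Proof of Theorem \ref{T:lorentz}]
Put $r=d/s$ and $u=|\frac1p-\frac12|$.

(i) Let $u<\frac1{2r}$, and choose $\rho>r$ with $u<\frac1{2\rho}$. Each $m_{j,\nu}$ is the composition of the Mikhlin multiplier $\psi(\xi'/\xi_n)\mathbf 1_{\{\xi_n>0\}}$ with an invertible linear map. So the operators $P_{j,\nu}$ are uniformly bounded on $L^{p_1}$ for each $1<p_1<\infty$. Therefore $(c,f)\mapsto\sum_\nu c_\nu P_{j,\nu}f$ is bounded on $\ell^1\times L^{p_1}$ and on $\ell^\infty\times L^2$, uniformly in $j$. Interpolating with $\frac1{p_1}-\frac12=\rho(\frac1p-\frac12)$, we get
$$
\Big\|\sum_\nu c_\nu P_{j,\nu}f\Big\|_{L^p}\le C\|c\|_{\ell^\rho}\|f\|_{L^p}.
$$
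In view of \eqref{E:series}, it suffices to show that the coefficients of $\si=(I-\Delta_{\mathbb S})^{-s/2}h$ satisfy
\begin{equation}\label{E:sum}
\sum_{j\ge0}\|c_j\|_{\ell^\rho}\le C\|h\|_{L^{r,1}}.
\end{equation}
The coefficients depend linearly on $h$. Splitting $h$ according to its dyadic level sets, we reduce \eqref{E:sum} to the bound $C|E|^{1/r}$ for functions with $|h|\le\mathbf 1_E$. Choose $1<r_0<r<r_1<\rho$. Applying \eqref{E:coeff} with $r_0$ and with $r_1$, we find that
$$
\|c_j\|_{\ell^\rho}\le C|E|^{\frac1r}\min_{i=0,1}\big(2^{jd}|E|\big)^{\frac1{r_i}-\frac1r}.
$$
Summing two geometric series proves \eqref{E:sum}.

If $u>\frac1{2r}$, then $S_0(p,r_1)\ge\frac{n-2}{r_1}+2u>s$ for some $r_1>r$. Since $L^{r_1}(\Sn)\subset L^{r,1}(\Sn)$, the estimate fails by Theorem \ref{T:constant}.

(ii) Let $\psi$ be as in Section 4, and let $h_j=(I-\Delta_{\mathbb S})^{s/2}m_{j,0}$. By \eqref{E:atoms}, $\|h_j\|_{L^\rho}\le C2^{j(s-d/\rho)}$ for every $1<\rho<\infty$. If $r_0<r<r_1$ and $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$, it follows that
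$$
\|h_j\|_{L^{r,1}}\le C\|h_j\|_{L^{r_0}}^{1-\theta}\|h_j\|_{L^{r_1}}^\theta\le C .
$$
Suppose that the estimate holds for general symbols. Taking $\si(x,\cdot)=m_{j(x),0}$ with $j(x)$ measurable, we see that $\sup_{j\ge1}|P_{j,0}f|$ is bounded on $L^p$. By Lemma \ref{L:restriction}, the same is true for $n=2$.

In the plane, let $\Pi$ be the Fourier projection onto the first quadrant. Let $\Pi_j$ be the projection onto the sector $\Gamma_j=\{0<\xi_1<2^{-j}\xi_2\}$. The symbol of $P_{j,0}\Pi-\Pi_j$ is $h(2^j\xi_1/\xi_2)\mathbf 1_{\{\xi_2>0\}}$, where $h=(\psi_0-1)\mathbf 1_{(0,1)}$ has bounded variation and compact support in $(0,\infty)$. By the theorem of Carbery and Seeger, the sums $\sum_j\pm(P_{j,0}\Pi-\Pi_j)$ are uniformly bounded on $L^p$. Khintchine's inequality then bounds $\sup_j|(P_{j,0}\Pi-\Pi_j)f|$, and hence $\sup_j|\Pi_jf|$, on $L^p$. Complex conjugation gives the same bound for the sectors $-\Gamma_j$. But
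$$
\sgn(\xi_1-2^{-j}\xi_2)=\sgn\xi_1-2\cdot\mathbf 1_{\Gamma_j}(\xi)+2\cdot\mathbf 1_{-\Gamma_j}(\xi)\qquad\text{a.e.}
$$
So the maximal Hilbert transform in the directions $(1,-2^{-j})$, $j\ge1$, is bounded on $L^p(\R^2)$. This contradicts \cite{LMP}.
\end{proof}

\end{document}
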